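# Exact Linear Theory of the Broadband Instability of a Virtual Cathode in a Diode Gap with a Decelerating Field

Claude

*Autonomous unpublished manuscript*

**Abstract**—The small-signal problem for a monoenergetic electron beam with a virtual cathode in a planar gap is solved analytically. Every steady state with partial reflection is shown to have infinitely many growing modes. Their frequencies are asymptotically equidistant, and their growth rates increase logarithmically with frequency. Beyond the stopping potential, the number of growing modes is finite. For Pierce parameters above 1/3, it diverges as $\varepsilon^{-\sqrt5}\ln(1/\varepsilon)$, with an explicit coefficient, when the excess voltage $\varepsilon$ tends to zero. The voltage needed to suppress all growing modes is bounded above and below by linear functions of the Pierce parameter.

## 1. INTRODUCTION

A decelerating field allows a virtual cathode (VC) to form in a low-current electron beam and turns such a beam into a source of broadband microwave noise. This was demonstrated by Kalinin, Koronovskiĭ, Hramov, Egorov, and Filatov [1]. In their one-dimensional simulations, increasing the deceleration produced periodic oscillations, stochastic oscillations, periodic oscillations again, and finally a steady VC. They attributed the complicated dynamics to feedback carried by the reflected electrons.

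Steady flows with reflection have been known since the work of Fay, Samuel, and Shockley [2]. Birdsall and Bridges [3] found in computer experiments that an overcritical beam oscillates instead of settling to such a flow (see also [4]). Linear stability theory is well developed for flows *without* reflection [5–7]. Kuznetsov and Ender [8] classified the steady states at arbitrary voltage and discussed their stability, and recent studies of the time-dependent regime with reflection are numerical [9, 10].

The closest analytical work is that of Coutsias [11], who considered a cold beam reflected in a half-space, with or without an opposing field. He noted that an analytical demonstration of the numerically observed instability had proved intractable, and he derived a delay equation under an assumption on the acceleration of the turning point. We know of no earlier proof of this instability or analytical determination of its spectrum.

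The purpose of this paper is to supply both, for the model of [1] and also for the classical short-circuited diode and the half-space problem. We use the standard Lagrangian description of diodes [3, 6], applied to each stream separately. The asymptotic tools (Frobenius series, Watson's lemma, and hypergeometric connection formulas) can be found in [12].

## 2. MODEL AND SMALL-SIGNAL EQUATIONS

As in [1], electrons enter the gap $0<x<1$ with unit density and unit velocity and are absorbed by both grids. Their acceleration $a(x,t)$ obeys

$$\frac{\partial a}{\partial x}=\alpha^2\rho,\qquad \int_0^1a\,dx=-\Delta\varphi, \tag{1}$$

where $\alpha$ is the Pierce parameter and $\Delta\varphi$ is the decelerating potential difference. In these units the stopping potential is $\Delta\varphi=1/2$.

Consider a steady state in which a fraction $r\in(0,1]$ of the current is reflected at $x_0<1$. Let $T$ be the time of flight from the entrance to the VC, and let $sT$ be the time of flight between a given point and the VC. By (1), $|a|$ changes along a trajectory at the rate $(1+r)\alpha^2$. In front of the VC, therefore,

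$$|v|=\frac{s(s+\beta)}{1+\beta},\qquad (1+r)(1+\beta)\alpha^2T^2=2,\qquad 0\le s\le1, \tag{2}$$

where $\beta\ge0$ measures the field at the VC. We put $\theta=\alpha^2T^3$. There are two types of states.

*Type I: $\beta=0$.* For $\Delta\varphi<1/2$, these are the partially reflecting states of [2]. The transmitted electrons have velocity $(1-r)s^2/(1+r)$ and leave the gap at some $s=\ell$. Adding the widths of the two regions gives

$$3\alpha/\sqrt2=(1+r)^{-1/2}+(1-2\Delta\varphi)^{3/4}(1-r)^{-1/2}.$$

The state with $r=1$, $\Delta\varphi=1/2$, and $\alpha>1/3$ also belongs to this type.

*Type II: $\beta>0$.* Here $r=1$, the field behind the VC is uniform, and

$$\Delta\varphi-\frac12=\frac{\alpha\beta(1-x_0)}{\sqrt{1+\beta}},\qquad x_0=\frac{\theta(3\beta+2)}6=\frac{3\beta+2}{6\alpha(1+\beta)^{3/2}}. \tag{3}$$

Since $x_0$ decreases with $\beta$, there is exactly one such state for each $\alpha$ and each $\Delta\varphi>1/2$. Moreover, $\theta<6/(3\beta+2)<3$.

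To describe unsteady motion, we label the sheets of the incident, reflected, and transmitted streams by $\eta_+$, $\eta_-$, and $\eta_t$. Each label is the accumulated charge of the stream divided by its steady current. Gauss's law then takes the exact form

$$a=\mathcal A(t)-\alpha^2Q,$$

where $Q=\eta_+-r\eta_-$ in front of the VC and $Q=(1-r)\eta_t$ behind it. Charge conservation makes $Q$ continuous.

Let $\xi_\pm(s)e^{\lambda t}$ and $\xi_t(s)e^{\lambda t}$ be the displacements at fixed labels. We write $\delta\mathcal A=AT^{-2}e^{\lambda t}$ and $\mu=\lambda T$. A sheet keeps its own label, whereas the label of the opposite stream at its position changes by $(\xi_+-\xi_-)/|v|$. Hence

$$(\partial_s-\mu)^2\xi_+=A+pk(\xi_+-\xi_-),\qquad (\partial_s+\mu)^2\xi_-=A-qk(\xi_+-\xi_-),\qquad (\partial_s+\mu)^2\xi_t=A, \tag{4}$$

where

$$k=\frac1{s(s+\beta)},\qquad p=\frac{2r}{1+r},\qquad q=\frac2{1+r}.$$

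At fixed $x$ in front of the VC, $\delta Q=(\xi_++r\xi_-)/|v|$, and similarly behind it. Fixed injection and fixed voltage thus require

$$\xi_+(1)=\xi_+'(1)=0,\qquad A=\theta\int_0^1(\xi_++r\xi_-)\,ds+\theta(1-r)\int_0^\ell\xi_t\,ds. \tag{5}$$

Electron positions and velocities are continuous at the VC:

$$\xi_+=\xi_-=\xi_t,\qquad -\xi_+'=\xi_-'=\xi_t'\qquad(s=0). \tag{6}$$

These conditions do not assume that the reflected fraction stays constant. Its variation gives the outgoing labels a first-order shift relative to the incident ones. In a type I state, both $v$ and $a$ vanish at $s=0$, so this shift does not enter (6). No rule for dividing the beam has to be imposed.

For $r=1$, the transmitted stream is omitted. The half-space problem of [11] is the case $r=1$, $A=0$, and is included below by setting $\theta=0$.

We call $\mu$ an eigenvalue if (4)–(6) have a nonzero solution. For $\mu\ne0$, subtract $A/\mu^2$ from $\xi_+,\xi_-,\xi_t$ and denote the results by $u,w,w_t$. These satisfy (4) with $A=0$, together with (6).

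Integrate the three equations with weights $1$, $r$, and $1-r$, and add them. The coupling terms cancel because $p=rq$, and the terms at $s=0$ cancel by (6). Since $A=-\mu^2u(1)$, conditions (5) become

$$u'(1)=0,\qquad \big[\mu^4-\theta(\kappa\mu^2-2\mu)\big]u(1)=\theta\big[r(w'+2\mu w)(1)+(1-r)(w_t'+2\mu w_t)(\ell)\big], \tag{7}$$

where $\kappa=1+r+(1-r)\ell$.

## 3. ANALYTICAL RESULTS

The spectrum is symmetric under complex conjugation. Let $N$ be the number of distinct eigenvalues with $\operatorname{Re}\mu>0$ and $\operatorname{Im}\mu\ge0$. Define

$$m=\frac{1+\sqrt{1+4p}}2,\qquad n=\frac{1+\sqrt{1+4q}}2,\qquad \gamma=m+n-2.$$

Then $1<m\le n<2$ and $1<\gamma\le\sqrt5-1$. At $r=1$, both $m$ and $n$ equal the golden ratio $m_*=(1+\sqrt5)/2$.

**Result 1.** *Every type I state has $N=\infty$. Apart from finitely many, its eigenvalues in the closed first quadrant form the sequence*

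$$\mu_j=\frac12\ln\big[C_r(2\pi j)^\gamma\big]+i\pi\Big(j+\frac{m-n}4\Big)+o(1),\qquad j\to\infty, \tag{8}$$

*where*

$$C_r=\frac{\Gamma(2m-1)\Gamma(2n-1)\Gamma(2-n)}{\Gamma(m-1)\Gamma(m+n+1)\Gamma(m+n-2)}.$$

**Result 2.** *Every type II state has finite $N$. As $\beta\to0$, uniformly in $0\le\theta\le3$,*

$$N\sim\frac\Omega\pi,\qquad \Omega=(\sqrt5-1)c_0^2\,\beta^{-\sqrt5}\ln\frac1\beta,\qquad c_0=\frac{\Gamma(\sqrt5)}{\Gamma(m_*)\Gamma(m_*+1)}. \tag{9}$$

*The growing modes occupy the band $\operatorname{Im}\mu\le(1+o(1))\Omega$. For any fixed $\delta>0$ and $\delta\Omega\le\pi j\le2\Omega$, there are eigenvalues*

$$\mu_j=\frac12\ln\frac{\Omega}{\pi j}+i\pi\Big(j-\frac14\Big)+o(1). \tag{10}$$

For fixed $\alpha>1/3$ and $\Delta\varphi\downarrow1/2$, formula (3) gives $\beta\sim(\Delta\varphi-1/2)/(\alpha-1/3)$. Therefore

$$N\sim\frac{(\sqrt5-1)c_0^2}{\pi}\left(\frac{\alpha-1/3}{\Delta\varphi-1/2}\right)^{\sqrt5}\ln\frac1{\Delta\varphi-1/2}. \tag{11}$$

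**Result 3.** *A type II state with $\beta\ge8$ has no eigenvalues with $\operatorname{Re}\mu\ge0$.*

By (3), this covers all $\Delta\varphi>1/2$ with $\Delta\varphi\ge8\alpha/3+35/486$. On the other hand, Result 2 gives instability for all $\beta$ below an absolute constant, and $\alpha x_0\le1/3$. For $\alpha>1/3$, the supremum $\Delta\varphi_*$ of the voltages at which the steady VC has a growing mode thus satisfies

$$\frac12+c\Big(\alpha-\frac13\Big)\le\Delta\varphi_*\le\frac{8\alpha}3+\frac{35}{486}, \tag{12}$$

with an absolute constant $c>0$.

## 4. SPECTRUM OF A VIRTUAL CATHODE WITH ZERO FIELD AT THE TURNING POINT

Here we derive Result 1. In the variable $z=\mu s$, which is used throughout this section, the equations are

$$(\partial_z-1)^2u=p\,\frac{u-w}{z^2},\qquad (\partial_z+1)^2w=-q\,\frac{u-w}{z^2}. \tag{13}$$

### 4.1. Exact solutions

Let $\omega(t)$ be any solution of

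$$\omega''=\left[\frac p{t^2}+\frac q{(1-t)^2}\right]\omega,\qquad 0<t<1,$$

and put

$$u=p\int_0^1e^{z(1-2t)}\frac{\omega\,dt}{t^2},\qquad w=-q\int_0^1e^{z(1-2t)}\frac{\omega\,dt}{(1-t)^2}. \tag{14}$$

The integrals are Hadamard finite parts and define entire functions of $z$. The endpoint exponents of $\omega$ are $m,1-m$ and $n,1-n$. None is an integer, so integration by parts produces no boundary terms. With $W=4\int_0^1e^{z(1-2t)}\omega\,dt$, we obtain

$$u-w=z^2W,\qquad(\partial_z-1)^2u=pW,\qquad(\partial_z+1)^2w=-qW,$$

which proves (13). The first identity gives $u(0)=w(0)$ and $u'(0)=w'(0)$. Subtracting the other two at $z=0$ and using $p+q=2$ gives $u'(0)+w'(0)=0$. Thus (6) holds with zero slopes, and

$$w_t=u(0)(1+z)e^{-z}.$$

As the first solution we take

$$\omega_1=t^m(1-t)^n\,{}_2F_1(m+n+1,m+n-2;2m;t).$$

By Gauss's connection formula, as $t\to1$,

$$\omega_1\sim C(1-t)^{1-n},\qquad C=\frac{\Gamma(2m)\Gamma(2n-1)}{\Gamma(m+n+1)\Gamma(m+n-2)}>0.$$

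Interchanging $m\leftrightarrow n$ and $t\leftrightarrow1-t$ and normalizing gives a second solution. It satisfies $\omega_2\sim t^{1-m}$ at $t=0$ and $\omega_2=O((1-t)^n)$ at $t=1$. Let $(u_1,w_1)$ and $(u_2,w_2)$ be the corresponding integrals (14). They are independent, as (16) below shows.

There are no further solutions obeying (6). Indeed, the fourth-order system (13) has Frobenius exponents $-1,0,1,2$. It has one solution with $u-w\sim1/z$ and another with $u\sim w\sim z$, and every nonzero combination of these two violates (6).

### 4.2. High-frequency roots

Let $z\to\infty$ with $0\le\arg z\le\pi/2$, and put $\zeta=2z$ and $\tilde\zeta=2ze^{-i\pi}$. We write $[1]$ for a factor $1+o(1)$ that is uniform in this quadrant.

Suppose an integrand $\psi$ of the above kind behaves as $d_0t^{b_0}$ and $d_1(1-t)^{b_1}$ at the endpoints. Deform the path into two rays leaving $0$ and $1$ in the direction $e^{-i\pi/4}$. Watson's lemma then gives

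$$\int_0^1e^{z(1-2t)}\psi\,dt=d_0\Gamma(b_0+1)e^z\zeta^{-b_0-1}[1]+d_1\Gamma(b_1+1)e^{-z}\tilde\zeta^{-b_1-1}[1]. \tag{15}$$

In particular,

$$\begin{aligned}
u_1&=p\Gamma(m-1)e^z\zeta^{1-m}[1]+pC\Gamma(2-n)e^{-z}\tilde\zeta^{n-2}[1],\\
u_1'-u_1&=-2p\Gamma(m)e^z\zeta^{-m}[1]-2pC\Gamma(2-n)e^{-z}\tilde\zeta^{n-2}[1],\\
u_2&=p\Gamma(-m)e^z\zeta^m[1],\qquad u_2'-u_2=2mp\Gamma(-m)e^z\zeta^{m-1}[1].
\end{aligned}$$

It follows that

$$u_1u_2'-u_1'u_2=2p^2(2m-1)\Gamma(-m)\Gamma(m-1)\big\{e^{2z}[1]+C_r\zeta^m\tilde\zeta^{n-2}[1]\big\}. \tag{16}$$

The determinant of conditions (7) is obtained by inserting the combination

$$(u,w)=u_2'(\mu)(u_1,w_1)-u_1'(\mu)(u_2,w_2)$$

into the second of them. This determinant is entire in $\mu$, and $u(\mu)$ is given by (16).

To estimate the other terms, put $\mathcal E=|e^{2\mu}|+|\mu|^\gamma$. Formula (15) gives, at $z=\mu$,

$$w_1'+2w_1=O\big(|e^\mu||\mu|^{-m-1}+|e^{-\mu}||\mu|^n\big),\qquad u_2'=O(|e^\mu||\mu|^m),$$

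while $u_1'$ and $w_2'+2w_2$ are $O(|e^\mu|)$. The reflected term in (7) is therefore $O(|\mu|^3\mathcal E)$. Since $u(0)=O(|e^\mu||\mu|^m)$, the transmitted term is $O(|\mu|^{m+2}\mathcal E)$. Both are $o(|\mu|^4\mathcal E)$, because $m<2$.

After division by a constant multiple of $\mu^4$, the dispersion relation becomes

$$e^{2\mu}+C_r(2\mu)^m(2\mu e^{-i\pi})^{n-2}+o(\mathcal E)=0. \tag{17}$$

At a large root, the ratio of the two leading terms tends to $-1$. Comparing their moduli gives $\operatorname{Re}\mu=(\gamma/2)\ln|\mu|+O(1)$, so $\arg\mu\to\pi/2$. Comparing their phases then places the root within $o(1)$ of one of the points $\mu_j^0$ given by the explicit part of (8).

Conversely, on the disk $|\mu-\mu_j^0|\le1$, the left-hand side of (17) divided by $e^{2\mu_j^0}$ equals $e^{2(\mu-\mu_j^0)}-1+o(1)$. By Rouché's theorem, this disk contains exactly one root for large $j$. This proves Result 1.

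## 5. SPECTRUM OF A VIRTUAL CATHODE BEYOND THE STOPPING POTENTIAL

### 5.1. Dispersion relation

Now $\beta>0$ and $p=q=1$. Put $\hat u=u'-\mu u$ and $\hat w=w'+\mu w$. Conditions (6) read $w=u$ and $\hat w=-\hat u$ at $s=0$.

The term $k(u-w)$ is $(s+\beta)^{-1}$ times the mean of $u'-w'$ over $[0,s]$. Successive approximations therefore give a unique solution, entire in $\mu$, for any initial values $(u,\hat u)$. Take the two solutions with initial values $(1,0)$ and $(0,1)$, and write $[f,g]=f_1g_2-f_2g_1$. Define

$$P_+=[u,\hat u],\qquad P_-=[\hat w,w],\qquad y=\tfrac12[w,u],\qquad Z=[\hat w,\hat u].$$

The remaining minors $[\hat w,u]$ and $[w,\hat u]$ both start from 1 and have derivative $2ky+Z$, so both equal $y'$. Differentiation gives the closed system

$$y''=2ky+Z,\qquad Z'=k(2y'-P_+-P_-),\qquad P_\pm'=\pm2\mu P_\pm+2ky, \tag{18}$$

with $y=Z=0$ and $y'=P_\pm=1$ at $s=0$. The determinant of (7) is

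$$D(\mu)=\Big\{\mu^4P_+-\theta\big[(2\mu^2-2\mu)P_++Z+2\mu y'+2\mu^2y\big]\Big\}_{s=1}. \tag{19}$$

The nonzero eigenvalues are exactly the nonzero roots of this entire function. We put

$$\Phi=\mu^{-4}e^{-2\mu}D,\qquad \sigma=|\operatorname{Re}\mu|.$$

We first estimate the solution on an interval $[0,b]$ with $1/|\mu|\le b\le\beta/8$. Let $M=\max_{[0,b]}e^{-2\sigma s}|Z|$, and write $y=y_0R$ with $y_0=s(s+\beta)/\beta$. Then $ky=R/\beta$, $R(0)=1$, and $(y_0^2R')'=y_0Z$. Since $\int_0^sy_0\le sy_0/2\le y_0^2/2$,

$$|R'|\le\tfrac12Me^{2\sigma s},\qquad |R|\le(1+\tfrac12Ms)e^{2\sigma s}. \tag{20}$$

System (18) also gives

$$y'=1+\int_0^s\Big(\frac{2R}\beta+Z\Big)dt,\qquad P_\pm=e^{\pm2\mu s}+\frac2\beta\int_0^se^{\pm2\mu(s-t)}R\,dt, \tag{21}$$

and hence

$$\frac{Z'}{2k}=-2\sinh^2\mu s+\int_0^sZ\,dt-\frac4\beta\int_0^s\sinh^2\!\big(\mu(s-t)\big)R\,dt.$$

We use $|\sinh\mu s|\le e^{\sigma s}\min(1,|\mu|s)$ and $k\le1/(\beta s)$, and integrate:

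$$M\le\frac2\beta\left[1+2\ln(|\mu|b)+\frac{4b}\beta\right]+\left(\frac{2b}\beta+\frac{b^2}{\beta^2}\right)M.$$

Since $b\le\beta/8$, this yields

$$M\le\frac{64}{47\beta}\big[3+4\ln(|\mu|b)\big]. \tag{22}$$

### 5.2. Strong deceleration

Let $\beta\ge8$, so that $\theta\le3/13$, and let $\operatorname{Re}\mu\ge0$.

Suppose first that $|\mu|\ge2$. With $b=1$, estimate (22) gives $M\le(24+32\ln|\mu|)/47\le|\mu|/2$. One integration by parts in (21), together with (20), gives

$$|e^{-2\mu}P_+(1)-1|\le\frac{2+M}{\beta|\mu|}\le\frac3{16}.$$

Furthermore,

$$e^{-2\sigma}|y(1)|\le\tfrac98(1+\tfrac12M),\qquad e^{-2\sigma}|y'(1)|\le\tfrac54+\tfrac{17}{16}M.$$

Taking the terms of (19) in order, we find

$$|\Phi-1|\le\frac3{16}+\frac3{13}\left(\frac{57}{64}+\frac4{64}+\frac{37}{64}+\frac{54}{64}\right)<\frac34.$$

There are therefore no roots in this range.

For $|\mu|\le2$, we return to (4)–(6). Join the streams into one $C^1$ function on $-1\le\tau\le1$ by setting $\xi(\mp s)=\xi_\pm(s)$. Then

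$$\xi(\tau)=\int_0^{\tau+1}te^{-\mu t}F(\tau-t)\,dt,\qquad F=A+k(|\tau|)\,[\xi(\tau)-\xi(-\tau)].$$

In terms of the supremum norm $\|F\|$,

$$|\xi|\le\tfrac12(\tau+1)^2\|F\|,\qquad |\xi'|\le\big[(\tau+1)+(\tau+1)^2\big]\|F\|.$$

Consequently,

$$|A|\le\frac43\theta\|F\|\le\frac4{13}\|F\|,\qquad k\,|\xi(s)-\xi(-s)|\le\frac{4+2s^2/3}{s+\beta}\|F\|\le\frac7{12}\|F\|.$$

Since $4/13+7/12<1$, the solution vanishes. This proves Result 3.

### 5.3. Uniform high-frequency form of the dispersion relation

Let $0<\beta\le8$. We use two solutions of $f''=kf$. The first is

$$h=s\,{}_2F_1(1-m_*,m_*;2;-s/\beta)\ge s.$$

The second, denoted by $f$, is the positive decreasing solution with $f(0)=1$ and $f(\infty)=0$. Their Wronskian is $h'f-hf'=1$.

The equation depends only on $s/\beta$. Its exponents are $0,1$ at the origin, and its solutions behave as $s^{m_*}$ and $s^{1-m_*}$ at infinity. Hence, with absolute constants,

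$$h\asymp s(1+s/\beta)^{m_*-1},\qquad f\asymp(1+s/\beta)^{1-m_*},\qquad s|h'|\lesssim h,\qquad s|f'|\lesssim f, \tag{23}$$

and $\beta f'=-\ln(\beta/s)+O(1)$ for $s\le\beta/2$.

Put $H=h(1)$. Since $2m_*>3$, (23) implies $kh^2\lesssim H^2s$ on $[0,1]$. The connection formula at infinity gives $H\sim c_0\beta^{1-m_*}$ as $\beta\to0$.

Define

$$\nu=\beta|\mu|,\qquad L=\ln\nu,\qquad G=H^2L/\nu.$$

We will show that, if $\nu\to\infty$ while $G$ stays bounded, then uniformly in $\beta$ and $\theta$,

$$|D|=O(|\mu|^4e^{2\sigma}),\qquad\text{and}\qquad \Phi=1-\frac{G}{1+\beta}\,\frac{|\mu|}{\mu}\,e^{-2\mu}+o(1)\quad\text{for }\operatorname{Re}\mu\ge-1. \tag{24}$$

On the interval $0\le s\le s_0=1/|\mu|$, estimates (20)–(22) give

$$R=O(1),\qquad Z=O(1/\beta),\qquad y'=1+O(1/\nu),\qquad P_\pm=O(1).$$

For $s\ge s_0$, we use variation of constants:

$$(y,y',Z)=c_1\big(h^2,(h^2)',2h'^2\big)+c_2\big(hf,(hf)',2h'f'\big)+c_3\big(f^2,(f^2)',2f'^2\big).$$

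The coefficients are $c_1=I(f,f)/2$, $c_2=-I(h,f)$, and $c_3=I(h,h)/2$, where

$$I(f_1,f_2)=Zf_1f_2-y'(f_1f_2)'+2yf_1'f_2',\qquad I'=-k(P_++P_-)f_1f_2.$$

At $s=s_0$, these formulas give

$$c_1=\frac{L+O(1)}\beta,\qquad c_2=O(1),\qquad c_3=O(s_0).$$

Let $\Lambda=\max_{[0,1]}e^{-2\sigma s}(|P_+|+|P_-|)$, so that $\Lambda\ge2$. In the integral for $c_1$, substitute $P_++P_-=(P_+-P_-)'/(2\mu)$ and integrate by parts. The weight $kf^2$ is decreasing and does not exceed $|\mu|/\beta$. Estimating the other two integrals directly by (23), we obtain

$$\Big|c_1-\frac L\beta\Big|\lesssim\frac{\Lambda e^{2\sigma s}}\beta,\qquad |c_2|\lesssim\Lambda e^{2\sigma s}\big[1+\ln(1+s/\beta)\big],\qquad |c_3|f^2\lesssim\Lambda e^{2\sigma s}s.$$

Since $s\ln(1+s/\beta)\le h^2/\beta$, it follows that

$$y=\frac L\beta h^2+O\Big(\Lambda e^{2\sigma s}\big(s+h^2/\beta\big)\Big) \tag{25}$$

and

$$|y|+s|y'|+s^2|y''|+s^2|Z|\lesssim e^{2\sigma s}B,\qquad B=\Lambda s+(L+\Lambda)h^2/\beta. \tag{26}$$

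In particular, for $j=0,1,2$,

$$\frac{s^j|(ky)^{(j)}|}{|\mu|}\lesssim e^{2\sigma s}\left[\frac\Lambda\nu+\Big(1+\frac\Lambda L\Big)Gs\right]. \tag{27}$$

It remains to bound $\Lambda$. In the integral for $P_\pm$ in (21), the interval $[0,s_0]$ contributes $O(e^{2\sigma s}/\nu)$. On $[s_0,s]$, we integrate by parts twice and apply (27):

$$P_\pm=e^{\pm2\mu s}\mp\frac{ky}\mu+e^{2\sigma s}\,O\left(\frac\Lambda\nu+\Big(1+\frac\Lambda L\Big)G\,\frac{1+\ln|\mu|}{|\mu|}\right). \tag{28}$$

Together, (27) and (28) give $\Lambda\le O(1+G)+o(1)\Lambda$. Thus $\Lambda=O(1)$.

By (26), the terms containing $\theta$ in (19) are now $O(|\mu|^3e^{2\sigma})$. The error in (25) contributes $O\big(e^{2\sigma}(1/|\mu|+G/L)\big)$ to (28) at $s=1$. Substituting (25) and (28) into (19) proves (24).

### 5.4. Number of growing modes

For fixed $\beta\le8$, we have $G\to0$ as $|\mu|\to\infty$. By (24), the roots of $D$ in the right half-plane lie in a bounded set, so $N$ is finite. For larger $\beta$, Result 3 applies.

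Now let $\beta\to0$ and fix a small $\delta>0$. We have $H^2/\beta\sim c_0^2\beta^{-\sqrt5}$ and $\ln(\beta\Omega)\sim(\sqrt5-1)\ln(1/\beta)$. Hence, uniformly for $|\mu|\ge\delta\Omega/2$, we have $\nu\to\infty$ and

$$G=\frac{H^2}{\beta|\mu|}\Big[\ln(\beta\Omega)+\ln\frac{|\mu|}\Omega\Big]=\frac\Omega{|\mu|}+o(1).$$

In this region, (24) reduces to

$$\Phi=1-\frac\Omega\mu e^{-2\mu}+o(1),\qquad \operatorname{Re}\mu\ge-1. \tag{29}$$

A root in this region with $\operatorname{Re}\mu\ge0$ has a bounded real part and satisfies $|\mu|\le(1+o(1))\Omega$. If it lies in the upper half-plane, it is within $o(1)$ of a point $\mu_j^0$ given by the explicit part of (10).

Conversely, let $\delta\Omega\le\pi j\le2\Omega$. On the disk $|\mu-\mu_j^0|\le1/2$, we have $\Phi=1-e^{-2(\mu-\mu_j^0)}+o(1)$. By Rouché's theorem, the disk contains exactly one root. This root is a growing mode when $\pi j\le(1-\delta)\Omega$.

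Finally, we bound the number of roots with $|\mu|\le d=2\delta\Omega$. They lie in the disk $|\mu-d|\le2d$. At its center, (29) gives $|D(d)|\ge d^4e^{2d}/2$. On the circle $|\mu-d|=4d$, (24) gives $|D|=O(d^4e^{10d})$. By Jensen's formula, the number of these roots is at most $(8d+O(1))/\ln2$, which is less than $24\delta\Omega$ for small $\beta$.

Thus $\pi N/\Omega=1+O(\delta)$ for all sufficiently small $\beta$. Since $\delta$ is arbitrary, Result 2 follows.

## 6. DISCUSSION OF THE RESULTS

No partially reflecting steady state of a monoenergetic beam is linearly stable, whatever the current, voltage, or reflected fraction. With $\theta=0$, Results 1 and 2 also establish the instability discussed in [11] for zero and for weak opposing fields. Result 3 shows that a strong field removes it.

Relation (17) has a simple interpretation in terms of feedback through the reflected electrons. The field of the returning wave modulates the velocity of the entering beam with an efficiency of order $|\mu|^{-1}$. The displacement grows by a factor $|\mu|^{m-1}$ on the way to the VC and by $|\mu|^n$ on the way back. The loop therefore has delay $2T$ and gain of order $|\mu|^\gamma$, which increases with frequency. It closes in front of the VC, and this is why (8) contains neither $\theta$ nor $\ell$.

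A nonzero field at the VC limits the amplification and cuts off the unstable band at the frequency $\Omega/T$. Estimate (12) bounds the linear counterpart of the boundary of the steady-VC region that was found numerically in [1]. Its constants are not optimal, and the exact linear threshold is determined by (19).

The exponent $\gamma$ is largest at $\Delta\varphi=1/2$, and the count (11) diverges at the same voltage. This is the region in which stochastic generation was found in [1]. Our results concern the linear stage, however, and do not prove that the saturated oscillations are chaotic. For example, the simulations in [1] gave periodic oscillations at $\alpha=0.9$ and $\Delta\varphi=0.37$, where Result 1 also applies.

The unbounded growth rates in (8) are a property of a strictly monoenergetic beam. The $j$th mode varies near the VC over distances of order $j^{-3}$. A velocity spread or a computational mesh can therefore be expected to suppress the high modes. This may explain why relaxation to steady states with reflection was observed in the computations of [9]. The effect of a velocity spread has not been analyzed here.
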